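\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\t{\mathfrak{t}}
\def\q{\mathfrak{q}}
\def\h{\mathfrak{h}}
\def\A{{\mathcal A}}

\title{A short proof of Kirwan surjectivity for assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus $T$ act in a Hamiltonian way on a compact symplectic manifold, and suppose that the weights at each fixed point are linearly independent up to collinearity. Goertsches and Mare proved that the assignment Kirwan map is then surjective at every regular level of every circle in $T$. We give a short proof, in which an assignment on the level set is extended to one fixed point at a time by collecting monomials. Combined with Atiyah's connectedness theorem, the same argument applies to subtori of any dimension and to singular levels.
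\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Assignments go back to the work of Ginzburg, Guillemin, and Karshon \cite{GGK} on abstract moment maps. Guillemin, Sabatini, and Zara \cite{GSZ} studied a polynomial version and compared it with equivariant cohomology. Goertsches and Mare \cite{GM} then carried the theory over to an arbitrary topological space $X$ with an action of a compact torus $T$. We use their definition. In it, $\t_p\subset\t$ is the Lie algebra of the isotropy group $T_p$, and $S(\t_p^*)$ is the algebra of real polynomial functions on $\t_p$.

\begin{definition}\label{def:assign}
An {\rm assignment} on $X$ is a family of polynomials $A(p)\in S(\t_p^*)$, $p\in X$, such that $p\mapsto A(p)|_\h$ is locally constant on $X^H$ for every subtorus $H\subset T$ with Lie algebra $\h$. The algebra of assignments is denoted by $\A_T(X)$.
\end{definition}

Let $M$ be a compact Hamiltonian $T$-manifold, $Q\subset T$ a circle, and $\mu$ a regular value of the moment map $\Phi$ of $Q$. Restriction defines the {\it assignment Kirwan map}
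$$\kappa^A:\A_T(M)\to\A_T(\Phi^{-1}(\mu)),$$
whose target can be viewed as the assignment algebra of the symplectic quotient, see \cite[Section 8]{GSZ} and \cite[Section 7]{GM}. The analogous map in equivariant cohomology is always onto, by Kirwan \cite{Ki} and Goldin \cite{Gol}. For assignments this can fail. However, Goertsches and Mare showed in \cite[Theorem 8.3]{GM} that $\kappa^A$ is onto if the weights at each fixed point become linearly independent once collinear ones are identified. Our purpose is to give a simpler proof of this theorem.

The only earlier proof known to us is the original one. It consists of three nested inductions. The outer one runs over the critical levels of $(\Phi-\mu)^2$ and uses the equivariant Morse--Bott lemma, together with homotopy invariance and a Mayer--Vietoris sequence for $\A_T$. The middle one extends assignments from a sphere bundle to a disk bundle, stratum by stratum, and has three kinds of compatibility conditions to verify. The inner one glues polynomials on an arrangement of subspaces.

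We construct the extension directly. An assignment on the level set dictates some of the values of the polynomial to be placed at a fixed point. These values do not contradict each other, because levels of moment maps are connected. If the weights are used as coordinates on $\t$, the values are prescribed on a union of coordinate subspaces, and a suitable polynomial can be read off monomial by monomial. After finitely many fixed points have been treated, a single formula gives the extension to $M$. Neither the stratification, nor assignments on bundles, nor any result of \cite{GM} is needed. Morse theory enters only once, non-equivariantly, to count components. The proof is in Section \ref{sec:kirwan}, where we also remove the restrictions on $Q$ and $\mu$.

The ingredients have precedents. The connectedness of levels is due to Atiyah \cite{At}; we include a proof of the case we need. The step-by-step extension is modelled on the flabbiness of the sheaf of conewise polynomial functions on a simplicial fan, see Bressler and Lunts \cite[Lemma 4.6]{BL} and Barthel, Brasselet, Fieseler, and Kaup \cite{BBFK}. Lemma \ref{lem:poly} is the familiar algebraic fact behind that flabbiness, and is equivalent to \cite[Lemma 8.4]{GM}. The formula which recovers an assignment from its values at the fixed points also occurs in the proof of \cite[Proposition 5.3]{GM}; compare \cite[Section 3.4]{GGK}.

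\section{Basic facts}\label{sec:basic}

From now on $(M,\omega)$ is a compact symplectic manifold with a Hamiltonian $T$-action and a $T$-invariant Riemannian metric. We first recall some standard properties of fixed point sets, cf.~\cite{Ko}, \cite[Ch.~5]{MS}.

If $H\subset T$ is a subtorus, then $M^H$ has finitely many components. Each component $N$ is a compact, $T$-invariant, totally geodesic, symplectic submanifold, whose tangent spaces consist of the $H$-fixed vectors. Moment maps on $M$ restrict to moment maps on $N$. In particular $N$ contains a $T$-fixed point: take a maximum on $N$ of the Hamiltonian of a dense one-parameter subgroup of $T$.

For $\xi\in\t$ put $M^\xi:=\{p\in M\mid \xi\in\t_p\}$. This is $M^H$, where the subtorus $H$ is the closure of $\exp(\bR\xi)$. We write
$$p\sim_\xi q\quad\text{if $p$ and $q$ lie in the same component of $M^\xi$.}$$

Let $p$ belong to a component $F$ of $M^T$, and let $\alpha_1,\ldots,\alpha_m\in\t^*$ be the {\it weights at $p$}, so that $T_pM=T_pF\oplus\bigoplus_j\bC_{\alpha_j}$. The component of $M^\xi$ through $p$ is compact and totally geodesic, hence it is the image of its tangent space under the Riemannian exponential map. That is,
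\begin{equation}\label{eq:exp}
p\sim_\xi q\quad\Longleftrightarrow\quad
q\in{\rm Exp}_p\Bigl(T_pF\oplus\bigoplus_{\alpha_j(\xi)=0}\bC_{\alpha_j}\Bigr).
\end{equation}

The following lemma is the simplest case of Atiyah's connectedness theorem. The proof is the degree zero part of Kirwan's argument \cite{Ki}.

\begin{lemma}\label{lem:conn}
Let $Q\subset T$ be a circle, $\mu$ a regular value of its moment map $\Phi:M\to\q^*\simeq\bR$, and $N$ a component of $M^H$ for a subtorus $H\subset T$. Then $L:=N\cap\Phi^{-1}(\mu)$ is empty or connected.
\end{lemma}

\begin{proof}
Along $L$ the vector field generating $Q$ is non-zero and tangent to the symplectic submanifold $N$. Thus $\mu$ is a regular value of $\Phi|_N$. Put $f:=|\Phi-\mu|$ on $N$. For small $\epsilon>0$ the set $\{f\le\epsilon\}$ is diffeomorphic to $L\times[-\epsilon,\epsilon]$.

The Hamiltonians $\pm\Phi|_N$ of circle actions are Morse--Bott functions with even indices \cite[Lemma 2.2]{At}, so the same holds for $f$ on $N\setminus L$. By the basic theorem of Morse--Bott theory \cite[Ch.~2]{Ni}, as $c\ge\epsilon$ increases, the homotopy type of $\{f\le c\}$ changes only by attaching the negative disk bundles of connected critical manifolds along their sphere bundles. The ranks are even, so each of these sphere bundles is empty or connected. Hence the number of components of $\{f\le c\}$ never decreases. For large $c$ this set is $N$, which has one component.
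\end{proof}

\section{Kirwan surjectivity}\label{sec:kirwan}

\subsection{The surjectivity criterion}
We say that the weights at a fixed point are {\it independent up to collinearity} if one obtains a linearly independent set by keeping one weight from each class of proportional ones. Equivalently, there are linear coordinates on $\t$ such that each weight at that point is a multiple of a coordinate function.

\begin{theorem}[{\cite[Theorem 8.3]{GM}}]\label{thm:main}
Let $M$ be a compact Hamiltonian $T$-manifold whose weights at every fixed point are independent up to collinearity. Let $Q\subset T$ be a circle and $\mu$ a regular value of its moment map $\Phi:M\to\q^*$. Then $\kappa^A:\A_T(M)\to\A_T(\Phi^{-1}(\mu))$ is surjective.
\end{theorem}

We prepare the proof with two lemmas. A {\it coordinate subspace} of $\bR^n$ is the span of a subset of the standard basis.

\begin{lemma}\label{lem:poly}
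Let $W=V_1\cup\cdots\cup V_k$ be a (possibly empty) union of coordinate subspaces of $\bR^n$. A function $g:W\to\bR$ which is polynomial on each $V_i$ is the restriction of a polynomial on $\bR^n$.
\end{lemma}

\begin{proof}
Expand $g|_{V_i}$ in the basis formed by the monomials that are not identically zero on $V_i$. If a monomial $x^a$ is non-zero on both $V_i$ and $V_j$, then it is non-zero on $V_i\cap V_j$. Its coefficients in $g|_{V_i}$ and $g|_{V_j}$ therefore agree, both being its coefficient in $g|_{V_i\cap V_j}$. Call this common coefficient $c_a$, and put $c_a:=0$ if $x^a$ vanishes on $W$. The finite sum $\sum_a c_ax^a$ restricts to $g$ on every $V_i$.
\end{proof}

\begin{definition}\label{def:coh}
Let $Z$ be a subset of $M$. A family $A(q)\in S(\t_q^*)$, $q\in Z$, is {\rm coherent} if $A(q)(\xi)=A(q')(\xi)$ for all $\xi\in\t$ and $q,q'\in Z$ with $q\sim_\xi q'$.
\end{definition}

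\begin{lemma}\label{lem:point}
Let $p\in M^T\setminus Z$ be a point whose weights are independent up to collinearity. Then every coherent family $A$ on $Z$ extends to a coherent family on $Z\cup\{p\}$.
\end{lemma}

\begin{proof}
Consider
$$W:=\{\xi\in\t\mid p\sim_\xi q\ \text{for some}\ q\in Z\}.$$
For $\xi\in W$ pick such a $q$ and put $g(\xi):=A(q)(\xi)$. By coherence, the choice of $q$ does not matter. What we need is precisely a polynomial $A(p)\in S(\t^*)$ that equals $g$ on $W$.

Choose coordinates on $\t$ such that each weight at $p$ is a multiple of a coordinate function. Let $V_\xi$ be the smallest coordinate subspace containing $\xi$. A weight that vanishes at $\xi$ vanishes on all of $V_\xi$, so \eqref{eq:exp} gives
$$p\sim_\xi q\quad\Longrightarrow\quad p\sim_\eta q\ \text{ for all }\eta\in V_\xi.$$
Thus if $\xi\in W$, then $V_\xi\subset W$, and the same point $q$ can be used throughout $V_\xi$. Consequently $g|_{V_\xi}=A(q)|_{V_\xi}$ is a polynomial. Since $W$ is the union of the subspaces $V_\xi$ with $\xi\in W$, Lemma \ref{lem:poly} provides $A(p)$.
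\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Z:=\Phi^{-1}(\mu)$ and take $A\in\A_T(Z)$. Then $A$ is coherent. Indeed, let $\xi\in\t$, let $H$ be the closure of $\exp(\bR\xi)$, and let $N$ be a component of $M^\xi=M^H$. The function $q\mapsto A(q)(\xi)$ is locally constant on $N\cap Z\subset Z^H$, hence constant there by Lemma \ref{lem:conn}.

Let $P\subset M^T$ be a finite set that meets every component of $M^T$. Using Lemma \ref{lem:point} once for each point of $P\setminus Z$, extend $A$ to a coherent family on $Z\cup P$.

Now let $p\in M$ be arbitrary, and let $G$ be the identity component of its isotropy group. The component of $M^G$ through $p$ contains a $T$-fixed point, hence a whole component of $M^T$, hence a point $p'\in P$. Choose one. Then $p\sim_\xi p'$ for all $\xi\in\t_p$. Define
$$B(p):=A(p')|_{\t_p}.$$
If $p$ and $q$ lie in the same component of $M^H$ for some subtorus $H$, then for every $\xi\in\h$ we have $p'\sim_\xi p\sim_\xi q\sim_\xi q'$, and therefore
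$$B(p)(\xi)=A(p')(\xi)=A(q')(\xi)=B(q)(\xi).$$
The components of $M^H$ are open in $M^H$, so $B\in\A_T(M)$. Finally, if $p\in Z$, coherence gives $A(p')(\xi)=A(p)(\xi)$ for all $\xi\in\t_p$. Hence $\kappa^A(B)=A$.
\end{proof}

\begin{example}
{\rm The hypothesis on the weights was used only to make $W$ a union of coordinate subspaces. The counterexample in \cite[Example 8.1]{GM} shows what happens otherwise. There $T^2$ acts on $\bC P^3$ with weights $2t_1$, $2t_2$, $t_1+t_2$ at a fixed point $p$, and the level set is a sphere around $p$. So $W$ is the union of the three kernels, which are distinct lines in a plane. The functions on $W$ that are linear on each line form a three-dimensional space, and only a two-dimensional subspace of them extend to polynomials.}
\end{example}

\begin{remark}
{\rm Every proof of Theorem \ref{thm:main} yields the connectedness of regular levels, so the appearance of Lemma \ref{lem:conn} is natural. To see this, let $M$ be connected and $T=Q$, in which case the hypothesis on the weights is automatic. Any locally constant function on $\Phi^{-1}(\mu)$ is an assignment, and it extends to $M$ only if it is constant.}
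\end{remark}

\subsection{Arbitrary subtori and singular levels}
The assumptions that $Q$ is a circle and $\mu$ is regular entered only through Lemma \ref{lem:conn}. They can be dropped by quoting Atiyah's theorem in full \cite[Theorem 1]{At}: for a Hamiltonian torus action on a compact connected symplectic manifold, every non-empty fiber of the moment map is connected.

\begin{corollary}
Let $M$ be as in Theorem \ref{thm:main}, and let $Q\subset T$ be a subtorus of any dimension, with moment map $\Phi:M\to\q^*$. Then the restriction map $\A_T(M)\to\A_T(\Phi^{-1}(\mu))$ is surjective for every $\mu\in\q^*$.
\end{corollary}

\begin{proof}
Each component $N$ of each $M^H$ is a compact connected Hamiltonian $Q$-manifold with moment map $\Phi|_N$. By Atiyah's theorem, $N\cap\Phi^{-1}(\mu)$ is empty or connected. With this in place of Lemma \ref{lem:conn}, the proof of Theorem \ref{thm:main} applies unchanged.
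\end{proof}

\end{document}
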